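# Exact Threshold, Shape and Degeneracy of the Disclination Net in Multi-Domain Nematic Liquid Crystal Cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of the multi-domain (MD) twisted nematic cell in the limit of wide subpixels. Starting from the three-dimensional Landau–de Gennes energy with one elastic constant and a fixed core size, we prove that below the Fréedericksz voltage the cell is governed by a line energy with a single parameter $\lambda$. We minimize this energy over all domain patterns. Disclinations appear at $\lambda=2+\sqrt\pi$, whereas the usual balance for a straight net gives $\lambda=4$. The straight net is never stable in this regime. Each crossing splits into two quarter circles in one of two ways, so that a cell of $N^2$ subpixels has $2^{N^2}$ locally stable nets whose energies agree to leading order. They exist for all $\lambda>2$. For $0<\lambda<2$ we prove that a stripe state is metastable. Above the Fréedericksz voltage an asymptotically much smaller pretilt enforces the chessboard pattern.

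## I. INTRODUCTION

The picture on a twisted nematic (TN) display [1] changes with the direction from which it is viewed. The multi-domain (MD) cell reduces this effect by a surface pattern that favors right- and left-handed helices on alternate squares of a chessboard [2]. Helices of opposite sense are separated by disclinations. If the pretilt is too small, the cell saves their energy and adopts one twisting sense everywhere. The location of this transition decides whether the display works.

Following Chen *et al.* [3], Reichenstein, Stark, Stelzer, and Trebin [4] compared the uniform state with a straight net of disclinations. For subpixels of width $b$ in a cell of thickness $d$ they estimated the critical tilt against the plate normal as

$$\theta_p^D\approx\pi/2-\sqrt{2d/b}.\tag{1}$$

They also simulated the switching process. At small pretilt and zero voltage the crossings of the net broke up, and the cell became trapped in a state with two parallel lines. They asked whether this outcome is a numerical effect, or whether the formation of rings requires a special way of breaking up.

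Later work has addressed the design of disclination paths by patterned plates [5], degenerate arrays of lines joining surface defects [6], and thin-film limits of the Landau–de Gennes theory [7]. A related lattice problem, the Ising model in a chessboard field, has been solved at zero temperature [8]. There the straight net is the ground state above the threshold given by the simple balance. The competition of length and area also arises in image analysis [9]. In that setting a single convex shape is known to be either rounded or erased according to a perimeter-to-area test [10], and further explicit examples are available [11]. We are not aware of a solution of the continuum chessboard problem, or of a derivation of the MD threshold from a three-dimensional energy.

Here we give both. With $\alpha=\pi/2-\theta_p$, the control parameter is

$$\lambda=\frac{c\,\alpha^2 b}{\tau d},\tag{2}$$

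where $c$ measures the splay energy of a reversed helix and $\tau$ is the line tension in units of the elastic constant. Equation (1) corresponds to $c=2$, $\tau=1$, and a transition at $\lambda=4$. We show that the transition lies at $\lambda=2+\sqrt\pi$, calculate $c$ as a function of the voltage, and find all limiting ground states on both sides. No assumption is made about the position of the lines.

In Section II we define the model and reduce it to a line energy. Section III contains the minimization and the resulting phase diagram. We conclude in Section IV.

## II. GEOMETRY, THEORY AND REDUCTION TO A LINE ENERGY

### A. Geometry

We measure $x,y$ in units of $b$ and $z$ in units of $d$, and we set $\eta=d/b$. The cell is periodic in $x$ and $y$ with a fixed even period $N$. Its base is thus a torus of $N^2$ unit squares, the subpixels. Let $\sigma(t)$ be the square wave of period 2 that equals $1$ on $(0,1)$ and $-1$ on $(1,2)$. The chessboard is described by $s=\sigma(x)\sigma(y)$.

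The director is strongly anchored as in Ref. [4]:

$$\mathbf n|_{z=0}=(\cos a_0,0,\sin a_0),\qquad \mathbf n|_{z=1}=(0,\cos a_1,\sin a_1),$$

with $a_0=\alpha\sigma(y)$ and $a_1=\alpha\sigma(x)$. Since a jump of the anchoring has infinite energy, we interpolate $a=(a_0,a_1)$ linearly across border strips of physical width $wd$. The fixed number $w$ drops out of the results.

### B. Free Energy

The order parameter $Q$ is a symmetric traceless tensor with norm $|Q|^2=\frac12\mathrm{tr}\,Q^2$. Let $f\ge0$ be the usual quartic Landau–de Gennes potential. It is normalized to vanish exactly on the tensors $\mathbf{nn}-\mathbf 1/3$, and its Hessian is positive in the three directions normal to this manifold. A vertical column $q(z)$ has the energy

$$I[q]=\int_0^1\Big[\tfrac12|q'|^2+\kappa^2f(q)-\tfrac12h^2q_{zz}\Big]dz .$$

Here $\kappa$ is the ratio of $d$ to the nematic coherence length, and $h^2=\epsilon_0\Delta\epsilon\,U^2/K$. We use one elastic constant $K$ and a uniform electric field, as is appropriate for a weak dielectric anisotropy. The total free energy is

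$$\frac{F}{Kb}=\int\Big[\frac\eta2\|\nabla Q\|^2+\frac1\eta I[Q]\Big]dx\,dy,\tag{3}$$

where $\nabla=(\partial_x,\partial_y)$ and $\|\cdot\|$ is the $L^2$ norm in $z$.

We fix $h$ and a sufficiently large $\kappa$. Then we let $\eta\to0$ and $\alpha\to0$ such that $\alpha^2/\eta$ has a finite positive limit. Constants $C$ are independent of $\alpha$ and $\eta$. Until Subsection III D we stay below the Fréedericksz threshold of the TN cell:

$$k\equiv\sqrt{\pi^2/4+h^2}<\pi .$$

### C. The Two Helices

We first show that for $a=0$ and large $\kappa$ the column energy has exactly two minimizers $q_\pm$, and we follow them to small $a$.

Consider director fields, for which $f=0$. They start at $\mathbf e_x$ and end at $\pm\mathbf e_y$. Let $\mathbf m_\pm=(\cos\frac{\pi z}2,\pm\sin\frac{\pi z}2,0)$, and let $\mathbf n=\mathbf m_\pm+\mathbf v$ have the same end points. From $\mathbf m_\pm''=-\frac{\pi^2}4\mathbf m_\pm$ and $2\,\mathbf m_\pm\cdot\mathbf v=-|\mathbf v|^2$ we obtain

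$$I[\mathbf n]-I[\mathbf m_\pm]=\frac12\int\Big(|\mathbf v'|^2-\frac{\pi^2}4|\mathbf v|^2-h^2v_z^2\Big)dz\ \ge\ \frac12\Big(1-\frac{k^2}{\pi^2}\Big)\int|\mathbf v'|^2dz .$$

Hence $\mathbf m_\pm$ are the only director minimizers. As $\kappa\to\infty$, the minimizers of $I$ are bounded in $H^1$ and their weak limits have $f=0$. Comparison with $\mathbf m_\pm$ shows that these limits are director minimizers and that the norms $\|q'\|$ converge. The convergence is therefore strong.

Near the arc traced by $\mathbf m_+$ we use as coordinates the azimuth $\phi$, the tilt $\vartheta$ out of the plane, and three normal variables $\rho$. By the Morse–Bott lemma they can be chosen such that $f=|\rho|^2/2$. Then

$$I=S[\phi,\vartheta,\rho]+\frac{\kappa^2}2\int|\rho|^2dz,$$

where $S$ is smooth on $H^1$ and independent of $\kappa$. At the helix, the second variation of $S$ for $\delta\rho=0$ is

$$\int\big(\delta\phi'^2+\delta\vartheta'^2-k^2\delta\vartheta^2\big)dz,\tag{4}$$

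which is coercive for fixed ends.

The full second variation of $S$ becomes coercive when a large multiple of $\int|\delta\rho|^2$ is added. Otherwise there would be a sequence of normalized variations whose weak limit has $\delta\rho=0$ and makes (4) nonpositive. This limit is zero. The lower-order terms then vanish along the sequence and only the positive gradient term remains, a contradiction.

By continuity, $I$ is uniformly convex for fixed ends in an $H^1$ ball around the helix, and the ball does not depend on the large parameter $\kappa$. It contains exactly one minimizer $q_+$. The implicit function theorem continues $q_+$ to a smooth family $q_+^a$ of minimizers in this ball, with energies $e_+(a)$. Reflection of the values of $Q$ in the $xz$ plane gives $q_-$, $q_-^a$, and $e_-(a)$.

The reflections in the $xy$ and $xz$ planes imply $e_+(-a)=e_+(a)$ and $e_-(a_0,a_1)=e_+(a_0,-a_1)$. Consequently

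$$2g(a)\equiv e_-(a)-e_+(a)=c\,a_0a_1+O(|a|^4),\qquad c=-2\,\frac{\partial^2e_+}{\partial a_0\partial a_1}\Big|_{a=0}.\tag{5}$$

The Hessian of $e_+$ is the minimum of the second variation of $I$ for prescribed end values of $\delta\vartheta$. For $\kappa\to\infty$ uniform coercivity forces $\delta\rho\to0$, and this minimum tends to that of (4), namely

$$\frac{k}{\sin k}\big[(a_0^2+a_1^2)\cos k-2a_0a_1\big].$$

We conclude that

$$c\to\frac{2k}{\sin k}\qquad(\kappa\to\infty).\tag{6}$$

In particular, $c>0$ for large $\kappa$, and the helix $q_s$ is favored in each subpixel.

### D. The Line Energy

We now treat $q_\pm$ as the two wells of a phase transition problem. The method is that of Modica, Sternberg, and Fonseca and Tartar [12], with wells in a function space as in Ref. [13]. We give the argument because the pretilt shifts both the wells and the boundary values.

Let $W_0=I-I[q_\pm]$ on columns with $a=0$, and define

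$$\tau=\inf\int_{-\infty}^{\infty}\Big[\tfrac12\|\partial_tP\|^2+W_0(P)\Big]dt\tag{7}$$

over profiles $P(t,z)$ that equal $q_-$ for large negative $t$ and $q_+$ for large positive $t$. The director turns by $\pi$ on a loop around such a wall, so the wall contains a disclination. Its core energy is included in $\tau$.

Minimizing sequences of $W_0$ converge strongly in $H^1$ along subsequences. Thus a small value of $W_0$ implies $H^1$ closeness to a well, and $W_0$ is bounded away from zero outside small $L^2$ balls around the wells. It follows that $0<\tau<\infty$.

A pattern of twisting senses is a function $u(x,y)=\pm1$. Let $\mathcal L[u]$ be the length of its jump set. The limiting energy will be $\tau J$, where

$$J[u]=\mathcal L[u]-\frac\lambda2\int s\,u\,dx\,dy\tag{8}$$

and $\lambda$ is the limit of (2).

*Splitting of the energy.* Write $Q=P+L_a$, where $L_a$ is linear in $z$ and removes the pretilt from the boundary values. Choose a function $\chi(P)\in[-1,1]$ that is Lipschitz in $L^2$ and equals $\pm1$ on the balls around $q_\pm$. With $\bar e=(e_++e_-)/2$, put

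$$W_a(P)=I[P+L_a]-\bar e(a)+g(a)\chi(P).$$

Since $L_a=O(\alpha)$ in $H^1$ and $f$ is quartic, we have $|W_a-W_0|\le C\alpha(1+W_0)$. Fix a small $\delta>0$. Where $W_0\le\delta$, the column lies in one of the convexity balls, and $W_a=I-e_\pm(a)\ge0$. Elsewhere

$$W_a\ge(1-C\alpha/\delta)\,W_0 .\tag{9}$$

So $W_a\ge0$ everywhere for small $\alpha$. Subtracting the constant $\eta^{-1}\int\bar e(a)$ from (3) leaves

$$\mathcal F=\int\Big[\frac\eta2\|\nabla Q\|^2+\frac{W_a(P)}\eta\Big]dx\,dy-\int\frac{g(a)}\eta\,\chi(P)\,dx\,dy .\tag{10}$$

By (5), $g/\eta$ is bounded and tends to $\tau\lambda s/2$ almost everywhere. Moreover, $\eta\int\|\nabla L_a\|^2=O(\alpha^2/w)$. If $\mathcal F$ is bounded, we may therefore replace $\nabla Q$ by $\nabla P$ with an error $o(1)$.

*Compactness.* Let $\mathcal F$ be bounded. Then $W_0(P)\to0$ in measure. The gradient of $\chi(P)$ vanishes where $P$ lies in the balls, and $W_a$ is bounded below outside them. Hence

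$$\int|\nabla\chi(P)|\le C\int\sqrt{W_a}\,\|\nabla P\|\le C .$$

Along a subsequence, $\chi(P)$ converges in $L^1$ to a pattern $u$ of finite length, and the columns converge almost everywhere to $q_u$. This is what we mean by convergence of $Q$ to $u$. The last term of (10) tends to $\tau$ times the last term of (8).

*Lower bound.* Restrict $P$ to a generic straight segment with direction $\mathbf e$. On it, the points with $W_0\le\delta$ form two disjoint closed sets, one for each well, because $W_0$ is lower semicontinuous in $L^2$. For small $\eta$, every jump of $u$ yields an interval that joins the two sets and has $W_0>\delta$ in its interior.

Stretch this interval by $1/\eta$ and connect its ends linearly to the wells. The two added pieces cost an amount $\omega(\delta)$ that vanishes with $\delta$. By (7) and (9), the interval carries at least the energy $(1-C\alpha/\delta)(\tau-\omega(\delta))$. We let first $\eta$ and then $\delta$ tend to zero.

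Integration over parallel segments, with Fatou's lemma and the slicing formula [14], now shows the following. In every disc, the first integral in (10) is asymptotically at least $\tau\int|\boldsymbol\nu\cdot\mathbf e|\,d\ell$, taken over the part of the jump set in that disc, with normal $\boldsymbol\nu$. The limiting energy per unit length of the jump set is thus at least $\tau|\boldsymbol\nu\cdot\mathbf e|$ for a countable dense set of directions. It is therefore at least $\tau$, and

$$\liminf\mathcal F\ge\tau J[u].\tag{11}$$

*Upper bound.* We need it only for patterns whose lines are disjoint and have Lipschitz normals. Let $\eta t$ be the signed distance from the lines, and let $\Gamma(t)$ be a nearly optimal profile in (7). Choose a smooth step $\zeta(t)$ that rises from 0 to 1 on a bounded interval, and set

$$P=\Gamma(t)+\zeta(t)\,r_++[1-\zeta(t)]\,r_-,\qquad r_\pm=q_\pm^a-L_a-q_\pm .$$

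The corrections $r_\pm$ vanish at the plates and are $O(\alpha)$ in $H^1$. Outside a strip of width $O(\eta)$ around the lines we have $W_a=0$. Inside it, the corrections change the energy by $o(1)$. Their dependence on $a$ contributes a gradient energy $O(\alpha^2/w)$. The first integral in (10) thus tends to $\mathcal L[u]$ times the energy of $\Gamma$. A diagonal sequence of profiles attains equality in (11).

*Consequences.* If a minimizer of $J$ has such regular lines, the ground states of $F$ converge along subsequences to minimizers of $J$, and $\min\mathcal F\to\tau\min J$.

Local minima are transferred by the argument of Kohn and Sternberg [15]. Call a compact family $\mathcal S$ of regular patterns *isolated* if $J$ is constant on it and strictly larger on all other patterns within some $L^1$ distance $\delta'$. Minimize $F$ under the weakly closed constraint $\mathrm{dist}(\chi(P),\mathcal S)\le\delta'$. The two bounds force every limit into $\mathcal S$. The constraint is then inactive for small $\eta$, and we have found a local minimizer of the three-dimensional energy.

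## III. CONFIGURATIONS OF THE MD CELL

### A. The Rounded Net

Let $\lambda>2$. In subpixel $i$, round the four corners by quarter circles of radius $1/\lambda$, and call the resulting set $R_i$. What remains of the torus consists of $N^2$ four-pointed stars, one around each crossing.

A *rounded net* is a pattern with $u=s$ on every $R_i$ and a constant value of $u$ on every star. The $N^2$ constants are arbitrary. The lines are smooth and disjoint, and they are arranged like those of a Truchet tiling [16]. Every rounded net has the energy $J=N^2m/2$, where

$$m=\mathrm{Per}(R_i)-\lambda|R_i|=4-\lambda-\frac{4-\pi}\lambda .\tag{12}$$

To compare with an arbitrary pattern, let $A_i$ be the part of $R_i$ on which $u=s$. We claim that

$$J[u]\ge\sum_i\Big[\mathrm{Per}(A_i)-\lambda|A_i|-\frac m2\Big],\tag{13}$$

and that equality requires $u$ to be constant on each star.

Center a star at the origin and suppose that $s=\mathrm{sgn}(xy)$ there; in the other case reverse the sign of the field below. With $X=\lambda|x|$ and $Y=\lambda|y|$, define

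$$\mathbf Z=\frac12\Big(\mathrm{sgn}(y)\big[X-1-\sqrt{2Y-Y^2}\,\big],\ \mathrm{sgn}(x)\big[Y-1-\sqrt{2X-X^2}\,\big]\Big).$$

Its normal component is continuous across both axes, and $\mathrm{div}\,\mathbf Z=\lambda s$. In the first quadrant it is the mean of the unit vectors

$$\big(X-1,\,-\sqrt{2X-X^2}\big)\quad\text{and}\quad\big(-\sqrt{2Y-Y^2},\,Y-1\big).$$

They coincide only on the arc $(1-X)^2+(1-Y)^2=1$, where both equal the outward normal of $R_i$. By symmetry, $|\mathbf Z|<1$ throughout the interior of the star, and its outward flux density on the four arcs is $-s$. Gauss's theorem applied to $u\mathbf Z$ gives

$$\mathcal L[u;\text{star}]-\frac\lambda2\int_{\text{star}}su\ \ge\ \frac12\int_{\text{arcs}}s\,u_*\,d\ell ,\tag{14}$$

where $u_*$ is the boundary value from inside the star. The inequality is strict if $u$ jumps in the interior.

Next consider the lines that run on the boundary of some $R_i$. Let $s_i$ be the sign of this subpixel and $u_i$ the boundary value from its side. On a straight piece shared with $R_j$, where $s_j=-s_i$, and on an arc, respectively, we use

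$$\tfrac12|u_i-u_j|\ge\tfrac12(s_iu_i+s_ju_j),\qquad \tfrac12|u_i-u_*|\ge\tfrac12s_i(u_i-u_*).$$

When these bounds are added to (14), the terms with $u_*$ cancel. Each $R_i$ is left with

$$\mathcal L[u;\mathrm{int}\,R_i]+\frac12\int_{\partial R_i}s_iu_i\,d\ell-\frac\lambda2\int_{R_i}s_iu .$$

Inserting $s_iu=2\cdot 1_{A_i}-1$ turns this into the bracket in (13), which proves the claim.

The subpixels are now decoupled, and we can use the known solution of the isoperimetric problem in a square [17]. A subset of the unit square with area $v$ has perimeter at least

$$p(v)=\begin{cases}2\sqrt{\pi v},& v\le\pi/4,\\[2pt] 4-2\sqrt{(4-\pi)(1-v)},& v\ge\pi/4.\end{cases}$$

For $v\ge\pi/4$, equality holds only for the square whose corners are rounded by four equal quarter circles.

The function $p(v)-\lambda v$ vanishes at $v=0$ and is concave up to $\pi/4$. Beyond that point it is strictly convex, with minimum $m$ at $v=|R_i|$. Its global minimum is therefore $\min(0,m)$. According to (12), $m$ changes sign at

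$$\lambda_c=2+\sqrt\pi ,$$

the Cheeger constant of the unit square [18]. Three cases follow.

For $\lambda>\lambda_c$, Eq. (13) gives $J\ge N^2m/2$. Equality requires $A_i=R_i$ for all $i$ and constant values on the stars. The minimizers are exactly the $2^{N^2}$ rounded nets.

For $0<\lambda<\lambda_c$, we use that (13) gives $J_{\lambda_c}\ge0$. Hence

$$J_\lambda=\frac{\lambda}{\lambda_c}J_{\lambda_c}+\Big(1-\frac\lambda{\lambda_c}\Big)\mathcal L\ \ge\ 0,$$

with equality only for the uniform patterns $u\equiv\pm1$.

For every $\lambda>2$, a pattern close to a rounded net has all $|A_i|>\pi/4$. Each bracket in (13) is then at least $m/2$, with the same conditions for equality. Every rounded net is thus an isolated local minimum. The uniform patterns are isolated local minima as well, since a domain of small area $v$ has a boundary of length at least a constant times $\sqrt v$.

We add two remarks. First, the straight net $u=s$ is not a local minimum for any $\lambda$. Rounding its crossings with a small radius $r$ changes $J$ by $-\frac12(4-\pi)(2r-\lambda r^2)<0$ per crossing.

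Secondly, (13) bounds the barrier that protects a rounded net. On an $L^1$-continuous path to a uniform state, consider the first moment at which some $|A_i|$ has dropped to $\pi/\lambda^2$. Its bracket has then risen by at least

$$\frac\pi\lambda-m=\frac{(\lambda-2)^2}{\lambda},$$

while no other bracket has fallen.

### B. Rings and Stripes

The periodic unit cell of Ref. [4] has $N=2$ and four crossings. Its two subpixels with $s=1$ meet at all four of them, and each crossing either joins or separates the two.

With no joint or one joint, the domain $u=1$ is bounded by contractible rings. With three or four joints the same holds for the complementary domain. Two joints close a path around the torus and produce a stripe. Thus 10 of the 16 ways of breaking up give rings only, and 6 give stripes. Rings do not require an exceptional combination.

We now show that a stripe can trap the cell for every $0<\lambda<2$. Let $u=1$ between two periodic graphs $y_1(x)<y_2(x)$. The triangular wave $T(y)=\int_0^y\sigma$ takes values in $[0,1]$. Put

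$$w_j=T(y_j),\qquad Z(x)=\lambda\big[T(x)-\tfrac12\big].$$

Then $|w_j'|=|y_j'|$, $Z'=\lambda\sigma$, and $|Z|<1$. An integration by parts yields

$$J=\int_0^N\Big[\sqrt{1+w_1'^2}-Zw_1'+\sqrt{1+w_2'^2}+Zw_2'\Big]dx\ \ge\ 2\int_0^N\sqrt{1-Z^2}\,dx\equiv J_{\mathcal S}.\tag{15}$$

Equality holds exactly for $w_1'=-w_2'=Z/\sqrt{1-Z^2}$. These profiles are chains of circular arcs with the peak-to-peak height

$$H=\frac2\lambda\Big(1-\sqrt{1-\lambda^2/4}\Big)<1 .$$

Let $\mathcal S$ consist of all patterns with $y_1=w_1$ and $y_2=2-w_2$, where the $w_j$ are optimal profiles with values in $[0,1]$. This family is compact. Its two lines never touch, since the crests of $y_1$ lie at $x=3/2$ and the troughs of $y_2$ at $x=1/2$, modulo 2, and conversely at the outer edges.

A pair of graphs that is uniformly close to $\mathcal S$ and has the energy $J_{\mathcal S}$ belongs to $\mathcal S$. Indeed, a graph with an optimal profile can leave its row only by reflecting at least a whole period, which takes it a distance $H$ out of the row.

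To pass from graphs to all nearby patterns we use the selection argument of Cicalese and Leonardi [19]. Let $D(u)$ be the $L^1$ distance from $\mathcal S$. The normals of the members of $\mathcal S$ extend to vector fields of length at most one with uniformly bounded divergence. Gauss's theorem then gives $J[u]\ge J_{\mathcal S}-CD(u)$.

Suppose that $\mathcal S$ is not isolated. Then there are patterns with $J\le J_{\mathcal S}$ at distances $0<D_n\to0$. Let $v_n$ minimize $J[v]+2C|D(v)-D_n|$. This minimum is at most $J_{\mathcal S}$, and the preceding bound implies $D(v_n)\le2D_n$. Furthermore, for all $v$,

$$\mathcal L[v_n]\le\mathcal L[v]+C'\|v-v_n\|_{L^1}.$$

If patterns with this property converge in $L^1$ to a pattern with $C^1$ lines, their lines converge in $C^1$ [19,20]. Along a subsequence, $v_n$ is therefore bounded by two graphs close to $\mathcal S$, and (15) gives $J[v_n]\ge J_{\mathcal S}$. This forces both $J[v_n]=J_{\mathcal S}$ and $D(v_n)=D_n>0$, which contradicts the equality case. Hence $\mathcal S$ is isolated.

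### C. Phase Diagram below the Fréedericksz Threshold

Together with Subsection II D, these results prove the following statements about the three-dimensional energy (3). Fix $k<\pi$, a sufficiently large $\kappa$, and $N$. Let $b/d\to\infty$ with $c\alpha^2b/(\tau d)\to\lambda$.

1. **For $0<\lambda<2+\sqrt\pi$**, every limit of ground states has a single twisting sense.
2. **For $\lambda>2+\sqrt\pi$**, every limit of ground states is a rounded net with corner radius $b/\lambda$. Relative to the uniform state, the energy per subpixel is $\frac12K\tau b\,[4-\lambda-(4-\pi)/\lambda]+o(b)$.
3. **For $\lambda>2$**, each of the $2^{N^2}$ rounded nets is a limit of local minimizers. Their energies per subpixel agree up to $o(b)$.
4. **For $0<\lambda<2$**, there are local minimizers that converge to the stripe family $\mathcal S$.

The estimate (1) is thus replaced by the asymptotically exact law

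$$\frac\pi2-\theta_p^D\simeq\sqrt{\frac{(2+\sqrt\pi)\,\tau}{c}\,\frac db},\qquad \lim_{\kappa\to\infty}c=\frac{2k}{\sin k},\qquad k^2=\frac{\pi^2}4+\frac{\epsilon_0\Delta\epsilon\,U^2}K .\tag{16}$$

At zero voltage the limiting value of $c$ is $\pi$. It increases with $U$ and diverges at the Fréedericksz threshold. Through $\tau$, the critical angle also depends on the core size.

Some consequences are free of material constants. A rounded net remains metastable down to $\sqrt{2/\lambda_c}\approx0.73$ times the critical value of $\alpha$. At the transition its corner radius is $0.265\,b$. The area fraction with the unfavored twisting sense is $(4-\pi)/(2\lambda^2)$, about 3% at the transition, and it does not vanish with the core size.

### D. Above the Fréedericksz Threshold

Finally, let $k>\pi$. By (4) the planar helices are unstable, so every director minimizer for $a=0$ has $n_z\not\equiv0$. The Euler–Lagrange equation makes $n_z$ a solution of a linear homogeneous second-order equation, and its zeros are therefore simple. Replacing $n_z$ by $|n_z|$ gives another minimizer, which must be smooth. Hence $n_z$ has no interior zero, and its slopes at both plates are nonzero.

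For large $\kappa$, the compact set of minimizers of $I$ lies close to the director minimizers. It splits into two mirror images $M_\pm$ according to the end point $\pm\mathbf e_y$.

We introduce the pretilt by the rotation

$$\mathcal R(z)=\exp[a_0(1-z)B_0+a_1zB_1],$$

where $B_0$ and $B_1$ turn $\mathbf e_x$ and $\mathbf e_y$ towards $\mathbf e_z$. Since $f$ is rotation invariant, on bounded subsets of $H^1$ we have

$$I[\mathcal Rq\mathcal R^T]=I[q]-a_0p_0(q)-a_1p_1(q)+O(\alpha^2).\tag{17}$$

The functionals $p_0,p_1$ are continuous and independent of $\kappa$. For a director minimizer the first variation reduces to boundary terms, and $p_0=n_z'(0)$, $p_1=\mp n_z'(1)$. By continuity, $\pm p_0p_1>0$ on $M_\pm$ for large $\kappa$.

Reflections change the signs of $p_0$ and $p_1$ independently. Within a subpixel, the maximum of $a_0p_0+a_1p_1$ over $M_+\cup M_-$ is therefore attained only on $M_s$. By compactness, the maximum over $M_{-s}$ is smaller by a positive multiple of $\alpha$.

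Columns whose energy is within $O(\alpha)$ of the minimum approach $M_+\cup M_-$ as $\alpha\to0$. Equation (17) thus shows that a column outside a fixed small neighborhood of $M_s$ costs at least $\gamma\alpha$ more than the optimal one, with some $\gamma>0$.

Let $\varphi$ be the area fraction of such columns in a ground state. The border strips have area $O(\eta)$, and $I$ is bounded below on them. So $F/(Kb)$ exceeds the value given by the optimal columns by at least $N^2\gamma\alpha\varphi/\eta-C$. On the other hand, placing the optimal column in each subpixel and interpolating across the border strips costs only $O(1)$. We obtain

$$\varphi\le\frac{C\,d}{\alpha b}.\tag{18}$$

The ground state follows the chessboard as soon as $\alpha\gg d/b$. This includes the whole regime $\alpha\sim\sqrt{d/b}$ of Eq. (16).

## IV. CONCLUSIONS

We have derived the line energy of the MD cell from the Landau–de Gennes theory and minimized it exactly. Below the Fréedericksz voltage, the transition to the disclination net occurs at $\lambda=2+\sqrt\pi$. The stable net has no crossings, and its two choices at each corner give it a degeneracy of $2^{N^2}$ to leading order. Above the Fréedericksz voltage, the pretilt needed for the chessboard drops from order $\sqrt{d/b}$ to at most order $d/b$.

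The question raised in Ref. [4] is answered in its static part. A stripe state is a true local minimum of the continuum energy for arbitrarily small $\lambda>0$, although most ways of breaking up the four crossings lead to rings. How often each outcome occurs depends on the dynamics, which we have not treated.

Our results are asymptotic in $b/d$ and assume one elastic constant and a uniform field. They are not a quantitative prediction for the narrow subpixels simulated in Ref. [4]. They describe the pattern up to a vanishing fraction of the area and do not exclude microscopic defect loops. The rounded corners and the metastable range of the net could be tested by polarizing microscopy.

## References

[1] M. Schadt and W. Helfrich, Appl. Phys. Lett. **18**, 127 (1971).

[2] M. Schadt, H. Seiberle, and A. Schuster, Nature **381**, 212 (1996).

[3] J. Chen, J. Li, D. L. Johnson, and P. J. Bos, Mol. Cryst. Liq. Cryst. **302**, 151 (1997).

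[4] M. Reichenstein, H. Stark, J. Stelzer, and H.-R. Trebin, Phys. Rev. E **65**, 011709 (2001).

[5] A. Modin *et al.*, arXiv:2301.04594.

[6] C. Meng *et al.*, arXiv:2502.08314.

[7] D. Golovaty, J. A. Montero, and P. Sternberg, arXiv:1501.07339; M. R. Novack, arXiv:1801.04477.

[8] M. González-Navarrete, E. Pechersky, and A. Yambartsev, arXiv:1411.7739.

[9] T. F. Chan and S. Esedoḡlu, SIAM J. Appl. Math. **65**, 1817 (2005).

[10] V. Duval, J.-F. Aujol, and Y. Gousseau, Multiscale Model. Simul. **8**, 154 (2009).

[11] W. K. Allard, SIAM J. Imaging Sci. **2**, 532 (2009).

[12] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987); P. Sternberg, *ibid.* **101**, 209 (1988); I. Fonseca and L. Tartar, Proc. R. Soc. Edinburgh A **111**, 89 (1989).

[13] S. Alama, L. Bronsard, and C. Gui, Calc. Var. **5**, 359 (1997).

[14] A. Braides, *Approximation of Free-Discontinuity Problems* (Springer, Berlin, 1998).

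[15] R. V. Kohn and P. Sternberg, Proc. R. Soc. Edinburgh A **111**, 69 (1989).

[16] C. S. Smith, Leonardo **20**, 373 (1987).

[17] E. Stredulinsky and W. P. Ziemer, J. Geom. Anal. **7**, 653 (1997); G. P. Leonardi and G. Saracco, Calc. Var. **61**, 56 (2022).

[18] B. Kawohl and T. Lachand-Robert, Pacific J. Math. **225**, 103 (2006).

[19] M. Cicalese and G. P. Leonardi, Arch. Ration. Mech. Anal. **206**, 617 (2012).

[20] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems* (Cambridge University Press, 2012), Chaps. 21 and 26.
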